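\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newcommand{\q}{\mathfrak q}\newcommand{\z}{\mathfrak z}
\newcommand{\m}{\mathfrak m}\newcommand{\n}{\mathfrak n}
\newcommand{\e}{\mathfrak e}\newcommand{\f}{\mathfrak f}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}\newcommand{\fd}{\mathfrak d}
\newcommand{\fk}{\mathfrak k}\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}\newcommand{\ft}{\mathfrak t}
\newcommand{\fy}{\mathfrak y}\newcommand{\so}{\mathfrak{so}}
\newcommand{\K}{\mathcal K}\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}\newcommand{\N}{\mathbb N}
\newcommand{\tq}{\widetilde{\q}}\newcommand{\hq}{\widehat{\q}}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
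\DeclareMathOperator{\cork}{corank}\DeclareMathOperator{\Hom}{Hom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}{Remark}

\title{Index and factorizations of a real semisimple Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g_0=\fk_0\oplus\fb_0$, with $\fb_0=\fa_0\oplus\n_0$, be an Iwasawa decomposition of a real semisimple Lie algebra. Moreau proved that $\ind\fb\ge\rk\g-\rk\fk$ and decided when equality holds. We compute the index of every subalgebra $\q_0$ such that $\g_0=\fk_0+\q_0$. This is a case of a formula for the subalgebras obtained from a real seaweed by shrinking the centralizer of $\fa_0$, which extends the Tauvel--Yu--Joseph formula. We deduce an extension of Moreau's inequality, with its exact defect, to all subalgebras containing $\fb_0$. We also list the indices of all subalgebras complementary to $\fk_0$, and decide when one of them makes the index additive.
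\end{abstract}

\maketitle

\section*{Introduction}

Let $\g_0$ be a real semisimple Lie algebra with Cartan involution $\theta$, and let
$$\g_0=\fk_0\oplus\fa_0\oplus\n_0,\qquad \fb_0=\fa_0\oplus\n_0,$$
be an associated Iwasawa decomposition. We write $\Sigma$ for the system of restricted roots, $\Pi$ for the base defined by $\n_0$, and $d_\alpha$ for the dimension of the root space $\g_0^\alpha$. The centralizer of $\fa_0$ is $\z_0=\m_0\oplus\fa_0$, with $\m_0\subset\fk_0$. Dropping the subscript $0$ means complexifying. The index $\ind\q$ of a Lie algebra $\q$ is the least corank of the forms $B_\xi(x,y)=\xi([x,y])$, $\xi\in\q^*$. It is unchanged by complexification, and it is the rank when $\q$ is reductive.

Ra\"\i s \cite[Question 6]{Rais} asked whether the index is additive in $\g_0=\fk_0\oplus\fb_0$. Moreau \cite[Th\'eor\`eme 4.5]{Moreau} proved that
\begin{equation}\label{moreau}
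\ind\fb\ \ge\ \rk\g-\rk\fk ,
\end{equation}
with equality exactly when the Kostant cascade of $\m$ is contained in that of $\g$. Yu \cite{Yu} obtained an inequality of the same kind for a parabolic subalgebra and the opposite nilradical. For an arbitrary splitting of a Lie algebra, the defect of additivity can have either sign \cite[\S2]{Pan}.

The purpose of this article is to treat all factorizations $\g_0=\fk_0+\q_0$, that is, all connected transitive groups of isometries of the symmetric space. For $S\subset\Pi$, let $\n_S^\pm$ be the sum of the positive, respectively negative, root spaces with support in $S$. We consider all subalgebras of the form
$$\q(S,T,\fc)=\n_S^-\oplus\fc\oplus\n_T^+,\qquad S,T\subset\Pi,\quad \fc\subset\z .$$
Up to conjugacy, every $\q_0$ as above is of this form, with $T=\Pi$. Two extreme cases are understood. For $\fc=\z$ we have a seaweed subalgebra, whose index was conjectured by Tauvel and Yu \cite{TY} and found by Joseph \cite{Jos2}. For $S=\emptyset$ one can use Wolf's description of the generic coadjoint orbits of $\n_0$ \cite{Wolf}. Neither covers, for instance, a real parabolic subalgebra from which the compact factors of the Levi part have been removed, and we know of no earlier formula in that case.

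Let $\K(S)$ be the Kostant cascade of the restricted root system spanned by $S$, and put
$$W=\bigoplus_{\beta\in\K(T)}\g^{-\beta}\ \oplus\bigoplus_{\beta\in\K(S)}\g^{\beta}.$$
Our main result (Theorem \ref{main}) is that, with no further hypothesis on $S$, $T$ or $\fc$,
\begin{equation}\label{formula}
\ind\q(S,T,\fc)=\dim W-\dim\fc+\dim\fc_u+\ind\fc_u ,
\end{equation}
where $\fc_u$ is the stabilizer of a generic $u\in W$. We deduce (Theorem \ref{ineq}) that every subalgebra $\q_0$ containing $\fb_0$ satisfies
\begin{equation}\label{general}
\ind\q\ \ge\ \rk\g-\rk\fk-\rk(\fk\cap\q),
\end{equation}
and we compute the difference of the two sides. For $\q_0=\fb_0$ this gives (\ref{moreau}) in the form
\begin{equation}\label{iwasawa}
\ind\fb=\rk\g-\rk\fk+2\sum_{\beta\in\K(\Pi)}\Big\lfloor\frac{d_\beta-1}{2}\Big\rfloor .
\end{equation}
(The value of $\ind\fb$ alone can also be extracted from \cite[Proposition 4.4]{Moreau}, as a count of absolute roots, or from \cite{Wolf}.) Finally we answer the question of Ra\"\i s for all complements of $\fk_0$ (Theorem \ref{compl}). Some subalgebra $\q_0$ with $\g_0=\fk_0\oplus\q_0$ makes the index additive if and only if the sum in (\ref{iwasawa}) is at most $\dim\fa-\#\K(\Pi)$.

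Section 1 concerns the structure of the algebras $\q(S,T,\fc)$. In Section 2 we recall the cascade and prove the upper bound in (\ref{formula}), following the method of \cite{TY}. Section 3 contains the main step, a bound on generic stabilizers obtained from lowest order terms of matrix coefficients. The use of such terms to produce invariants goes back to Lipsman--Wolf and Kostant (see \cite{Kos}) and to Fauquant-Millet and Joseph \cite{FMJ,Jos2}. The double cosets behind our construction are of the type studied by Lu and Yakimov \cite{LY}. In Section 4 we combine this bound with Joseph's theorem to prove (\ref{formula}). Section 5 deals with additivity, and Section 6 with the simple real Lie algebras.

\section{Some facts on the structure of $\g_0$}

\subsection{}
Let $\kappa$ be the Killing form and $G$ the simply connected complex group with Lie algebra $\g$. Connected subgroups are denoted by the capital letters corresponding to their Lie algebras. Stabilizers are denoted by subscripts. For the scalar product $-\kappa(x,\theta y)$ on $\g_0$, the elements of $\m_0$ act by skew operators, and $\fa_0$ is central in $\z_0$. Hence every subalgebra of $\z_0$ is reductive, and its rank is the largest dimension of an abelian subalgebra. We shall use the following classical fact \cite[\S\S7--8]{St}.

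\begin{lemma}\label{steinberg}
Let $\tau$ be a semisimple automorphism of a complex reductive Lie algebra $\fl$. Let $\tau_1$ differ from $\tau$ by an inner automorphism and preserve a Borel subalgebra and a Cartan subalgebra $\ft$ of it. Then $\fl^\tau$ is reductive of rank $\dim\ft^{\tau_1}$. In particular this rank depends only on the outer class of $\tau$.
\end{lemma}

\subsection{}
For $S\subset\Pi$, let $\Sigma_S$ be the root system spanned by $S$, and let $\fl_S=\n_S^-\oplus\z\oplus\n_S^+$. The subalgebra $\g_S$ generated by $\n_S^\pm$ is a semisimple ideal of $\fl_S$. Its centralizer $\e_S$ in $\fl_S$ lies in $\z$. With $\z_S=\z\cap\g_S$, we have
$$\fl_S=\g_S\times\e_S,\qquad \z=\z_S\times\e_S .$$
All these algebras are $\theta$-stable and defined over $\R$.

Fix $S,T\subset\Pi$, and put $I=S\cap T$ and $\e=\e_I$. Let $\fr^+\subset\n_T^+$ and $\fr^-\subset\n_S^-$ be the sums of the root spaces whose roots are not in $\Sigma_I$. They are commuting ideals of the seaweed
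$$\tq=\q(S,T,\z)=\fr^-\oplus\fl_I\oplus\fr^+ .$$
It follows that $\q=\q(S,T,\fc)$ is a subalgebra if and only if $\fc$ is a subalgebra containing $\z_I$, which we assume from now on. The smallest of these algebras,
$$\q'=\q(S,T,\z_I)=\fr^-\oplus\g_I\oplus\fr^+,$$
is an ideal of $\tq$. We have $\tq=\e\oplus\q'$ and $\q=\fc'\oplus\q'$, with $\fc'=\fc\cap\e$. Let $p:\tq\to\e$ be the projection.

The next proposition is a variant of the known description of cocompact subgroups \cite{Witte}.

\begin{proposition}\label{factor}
A subalgebra $\q_0$ satisfies $\g_0=\fk_0+\q_0$ if and only if it is conjugate under $\exp\ad\fk_0$ to a subalgebra whose complexification is $\q(S,\Pi,\fc)$, with $\m+\fc=\z$. If $\q_0\supset\fb_0$, no conjugation is needed.
\end{proposition}

\begin{proof}
Since $\n_S^-\subset\fk+\n$, we have $\fk+\q(S,\Pi,\fc)=\g$ exactly when $\m+\fc=\z$.

Suppose that $\g_0=\fk_0+\q_0$. The analytic subgroup $Q_0$ of the adjoint group $G_0$ acts by isometries on $G_0/K_0$ with an open orbit, so $G_0=K_0Q_0$. Its Zariski closure is therefore cocompact, and contains a maximal connected $\R$-split solvable subgroup \cite[9.3]{BT}. After conjugation by $K_0$, the algebraic hull $\overline\q_0$ of $\q_0$ contains $\fb_0$. By Chevalley's theorem $[\overline\q_0,\overline\q_0]\subset\q_0$. So $\q_0$ is $\fa_0$-stable and contains $\n_0$.

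Let $\q_0$ be any subalgebra with these two properties. If it contains a non-zero $y\in\g_0^{-\alpha}$, with $\alpha>0$, then it contains $(\ad y)^2\g_0^\alpha$, which is $\g_0^{-\alpha}$ by $\mathfrak{sl}_2$-theory. Thus $\q+\z$ is a subalgebra containing $\z+\n$, hence equal to $\n_S^-\oplus\z\oplus\n$ for some $S$.
\end{proof}

\subsection{}
We shall pass from $\q'$ to $\q$ by a standard computation (compare \cite[\S1]{Rais}). It holds for any complex Lie algebra $\q=\fc'\oplus\q'$ in which $\q'$ is an ideal and $\fc'$ a subalgebra.

\begin{lemma}\label{ideal}
Let $\eta\in(\q')^*$, and let $\h\simeq\q_\eta/\q'_\eta$ be the projection of $\q_\eta$ to $\fc'$.

{\rm(i)} If $\xi\in\q^*$ extends $\eta$, then $B_\xi$ induces a $2$-cocycle $\overline B_\xi$ on $\h$, and
$$\dim\q_\xi=\dim\q'_\eta-\dim\fc'+\dim\h+\cork\overline B_\xi .$$
As $\xi$ varies, the $\overline B_\xi$ fill one cohomology class.

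{\rm(ii)} If $\h$ is reductive, the least corank in this class is at most $\rk\h$, with equality only if the class is trivial.
\end{lemma}

\begin{proof}
(i) The algebra $\q_\eta$ is the orthogonal of $\q'$ for $B_\xi$. Hence $\dim\q'_\eta+\dim\h=\dim\fc'+\dim(\q'\cap\q_\xi)$, and the radical of $B_\xi$ on $\q_\eta$ is $\q'_\eta+\q_\xi$. So $\cork\overline B_\xi=\dim\q_\xi-\dim(\q'\cap\q_\xi)$, and the formula follows. Adding an element of $(\fc')^*$ to $\xi$ adds an arbitrary coboundary to $\overline B_\xi$.

(ii) By Whitehead's lemmas the class contains a form $B$ pulled back from $\h/[\h,\h]$. The least corank is then $\rk\h-\operatorname{rank}B$.
\end{proof}

For a $\fc$-module $W$ and generic $u\in W$, part (i) gives the formula of Ra\"\i s \cite{Rais78}:
\begin{equation}\label{nu}
\nu(\fc):=\ind(\fc\ltimes W^*)=\dim W-\dim\fc+\dim\fc_u+\ind\fc_u .
\end{equation}

\section{The Kostant cascade of restricted roots}

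\subsection{}
The cascade $\K(S)$ consists of the highest roots of the irreducible components of $\Sigma_S$, together with the cascade of the subsystem orthogonal to them. Let $E_S$ be its linear span, and $w_S$ the longest element of the Weyl group of $\Sigma_S$. The following properties are well known, also for non-reduced systems \cite{Jos1,Wolf}.

\begin{lemma}\label{cascade}
{\rm(i)} The elements $\beta$ of $\K(S)$ are pairwise strongly orthogonal, $2\beta$ is not a root, and $w_S$ is the product of the reflections $s_\beta$. Thus $E_S=\ker(w_S+1)$.

{\rm(ii)} The set $\Sigma_S^+\setminus\K(S)$ is a disjoint union of sets $\Gamma^\beta$, $\beta\in\K(S)$. If $\alpha\in\Gamma^\beta$, then $\langle\alpha,\beta^\vee\rangle=1$ and $\beta-\alpha\in\Gamma^\beta$. Two roots of $\Sigma_S^+$ with sum $\beta$ both lie in $\Gamma^\beta$.
\end{lemma}

\subsection{}
Put $V_S^\pm=\bigoplus_{\beta\in\K(S)}\g^{\pm\beta}$. We call $v=\sum v_\beta\in V_T^-$ \emph{admissible} if it is real and all its components are non-zero. Such elements are Zariski dense. Each $v_\beta$ then lies in an $\mathfrak{sl}_2$-triple $(v_\beta^+,\beta^\vee,v_\beta)$ with $v_\beta^+\in\R\,\theta v_\beta$, and these triples commute. The element
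$$n(v)=\prod_{\beta\in\K(T)}\exp(-v_\beta^+)\exp(v_\beta)\exp(-v_\beta^+)$$
represents $w_T$. Let $\sigma_v$ be the automorphism of $\z$ that it induces. It preserves $\fa_0$ and $\m_0$.

\begin{lemma}\label{invol}
Let $v$ be admissible.

{\rm(i)} The automorphism $\sigma_v$ is an involution with fixed algebra $\z_v$, and $[\z,v]=V_T^-$.

{\rm(ii)} Let $x$ be a vector of $\fa$-weight $\lambda$ in a finite-dimensional $L_T$-module, killed by $\n_T^+$. The component of weight $w_T\lambda$ of $\exp(tv)x$ is $t^k\,n(v)x$, where $k=\sum_{\beta\in\K(T)}\langle\lambda,\beta^\vee\rangle$.

{\rm(iii)} The image of $\m_0$ in $\mathfrak{gl}(V_T^-)$ is $\prod_{\beta\in\K(T)}\so(\g_0^{-\beta})$.
\end{lemma}

\begin{proof}
(i) The space $\g^{-\beta}\oplus\z\oplus\g^\beta$ is a sum of trivial and adjoint modules for the triple of $v_\beta$. So $[\z,v_\beta]=\g^{-\beta}$ and $\z=\z_{v_\beta}\oplus[v_\beta,\g^\beta]$, and the factor of $n(v)$ indexed by $\beta$ acts on these summands by $1$ and $-1$. The second summand commutes with $\g^{\pm\beta'}$ for $\beta'\ne\beta$. Hence $\z=\z_v\oplus\bigoplus_\beta[v_\beta,\g^\beta]$, and (i) follows.

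(ii) With $k_\beta=\langle\lambda,\beta^\vee\rangle$, the component is $t^k\prod(v_\beta^{k_\beta}/k_\beta!)\,x$. A computation in $SL_2$ shows that this product acts on $x$ as $n(v)$ does.

(iii) The spaces $\g_0^{\pm\beta}$ generate a simple algebra of real rank one with restricted roots $\pm\beta$, that is, $\so(d_\beta+1,1)$. Its intersection with $\m_0$ acts on $\g_0^{-\beta}$ as the full orthogonal algebra, and kills the other summands.
\end{proof}

The same holds for $V_S^+$, with the signs of the roots reversed. Let $o(S)$ be the number of $\beta\in\K(S)$ with $d_\beta$ odd.

\begin{lemma}\label{rank}
We have $\rk\fk=\rk\m+o(\Pi)$. Equivalently, $\rk\g-\rk\fk=\dim\fa-o(\Pi)$.
\end{lemma}

\begin{proof}
Take $v\in V_\Pi^-$ admissible and scaled so that $v_\beta^+=-\theta v_\beta$. Then $n(v)\in\exp\fk_0$, so $\tau=\theta\circ\Ad n(v)$ is semisimple, and $\rk\g^\tau=\rk\fk$ by Lemma \ref{steinberg}. The sum of the positive coroots is fixed by $\tau$ and has centralizer $\z$. Hence $\rk\g^\tau=\rk\z^\tau=\rk\m_v+\#\K(\Pi)$. By Lemma \ref{invol}(iii), $\rk\m-\rk\m_v$ is the number of $\beta$ with $d_\beta$ even.
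\end{proof}

\subsection{}
From now on $W=V_T^-\oplus V_S^+$, and $\nu$ is defined by (\ref{nu}). We call $u=v+v'\in W$ admissible if $v$ and $v'$ are. The Killing form identifies $W^*$ with $V_T^+\oplus V_S^-$, so that $\q=\fc\oplus W^*\oplus U$, where $U$ is the sum of the remaining root spaces. For $u\in W$ and $\zeta\in\fc^*$, let $\varphi_{u,\zeta}\in\q^*$ be equal to $\zeta$ on $\fc$ and to $\kappa(u,\cdot)$ on the root spaces. These forms make up the annihilator $\mathcal S_\fc$ of $U$.

\begin{proposition}\label{upper}
We have $\ind\q\le\nu(\fc)$, and $Q'\cdot\mathcal S_\fc$ is dense in $\q^*$.
\end{proposition}

\begin{proof}
Let $\pi_t$ act on $\fc$ by $1$, and on $\g^\alpha$ by $t^{|\operatorname{ht}\alpha|}$. Let $\xi=\varphi_{u,\zeta}$, with $u$ admissible, and put $\xi_t=\xi\circ\pi_t^{-1}\in\mathcal S_\fc$. As $t\to0$, the form $B_{\xi_t}(\pi_tx,\pi_ty)$ tends to the form $B^0$ obtained from $B_\xi$ by declaring $\n_T^+$ and $\n_S^-$ orthogonal.

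By Lemma \ref{cascade}, $U$ is orthogonal to $\fc\oplus W^*$ for $B^0$. On $\fc\oplus W^*$, the form $B^0$ is the one attached to $(\zeta,u)$ on $\fc\ltimes W^*$. For $\alpha\in\Gamma^\beta$, $\beta\in\K(T)$, it pairs $\g^\alpha$ only with $\g^{\beta-\alpha}$. This pairing is non-degenerate, because $\ad v_\beta:\g^\alpha\to\g^{\alpha-\beta}$ is bijective. The same holds for $S$, so $B^0$ is non-degenerate on $U$.

For generic $(u,\zeta)$ the corank of $B^0$ is therefore $\nu(\fc)$, and the inequality follows by semicontinuity. For small $t\neq 0$, the form $B_{\xi_t}$ is also non-degenerate on $U\subset\q'$. This gives $\q'\cdot\xi_t+\mathcal S_\fc=\q^*$, whence the density.
\end{proof}

\section{Use of matrix coefficients}

In this section $\mathcal S=\mathcal S_{\z_I}\subset(\q')^*$. Our aim is the following result.

\begin{proposition}\label{key}
Let $\eta=\varphi_{u,\zeta}\in\mathcal S$, with $u$ admissible. Then $p(\tq_\eta)\subset p(\z_u)$.
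\end{proposition}

\subsection{}
We first construct covariants on $(\q')^*$. Give $\fd=\fl_T\times\fl_S$ the form $\kappa\oplus(-\kappa)$, and let $D=L_T\times L_S$. Embed $\tq$ in $\fd$ by
$$x^-+x^I+x^+\longmapsto(x^I+x^+,\ x^-+x^I),\qquad x^\pm\in\fr^\pm,\ x^I\in\fl_I .$$
The subalgebra $\hq=\q'+(\e\times\e)$ contains $\q'$ as an ideal and is orthogonal to it, and $\dim\q'+\dim\hq=\dim\fd$. So $(\q')^*=\fd/\hq$ as $\tq$-modules. For $u=v+v'$, the form $\varphi_{u,\zeta}$ is the class of $(v+y,-v')$, where $y\in\z_I$ represents $\zeta$.

Let $\M$ be a finite-dimensional $D$-module. The connected subgroup $\widehat Q$ of $D$ acts on the invariants $\M^{\q'}$ and on the coinvariants $\M/\q'\M$. The action of $g\in D$ on $\M$ induces a map
$$F(g)\in\Hom(\M^{\q'},\M/\q'\M),$$
and $F(g_1gg_2)=g_1F(g)g_2$ for $g_1,g_2\in\widehat Q$. Suppose that $F\ne0$, and let $F_d$ be the first non-zero homogeneous term, of degree $d$, in the Taylor series of $X\mapsto F(\exp X)$.

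\begin{lemma}\label{covariant}
The polynomial $F_d$ factors through $(\q')^*$ and does not vanish identically on $\mathcal S$. If $x\in p(\tq_\eta)$, then $F_d(\eta)$ commutes with the action of $(x,x)$.
\end{lemma}

\begin{proof}
Let $X\in\fd$ and $Y\in\hq$. Comparing the terms in $t^d$ in
$$F(\exp tX\exp tY)=F(\exp tX)\exp tY$$
gives $F_d(X+Y)=F_d(X)$. Next, $F_d(\Ad(g)X)=gF_d(X)g^{-1}$ for $g\in\widehat Q$, and $\q'$ acts trivially on the source and on the target. This proves the last assertion. It also shows that $F_d$ is constant on $Q'$-orbits, so $F_d|_{\mathcal S}\neq0$ by Proposition \ref{upper}.
\end{proof}

\subsection{}
We now compute $F_d$ on $\mathcal S$ for suitable modules. The maps $-w_T$ and $-w_S$ permute $T$ and $S$ respectively. Let $J$ be the largest subset of $I$ stable under both. An element of $\N I\cap E_T\cap E_S$ is fixed by both maps, so its support is stable. Thus
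\begin{equation}\label{support}
\N I\cap E_T\cap E_S\subset\N J .
\end{equation}

Fix $\eta$ and $u=v+v'$ as in Proposition \ref{key}, and fix $x\in p(\tq_\eta)$. Put $n=n(v)$ and $n'=n(-v')$, and let $\sigma,\sigma'$ be the involutions of $\z$ that they induce. Both preserve $\z_J$ and $\e_J$, and $\z_u=\z^\sigma\cap\z^{\sigma'}$. Define two subalgebras of $\z\times\z$ and a curve in $Z\times Z$:
\begin{gather*}
\h_1=\{(\sigma y,\sigma'y):y\in\z_I\}+(\z_J\times\z_J),\qquad
\h_2=\{(y,y):y\in\z_I\}+(\z_J\times\z_J),\\
c(s)=\exp\big(-s(\sigma x,\sigma'x)\big)\exp\big(s(x,x)\big).
\end{gather*}

\begin{lemma}\label{constant}
Let $\E$ and $\E'$ be simple modules over $L_T$ and $L_S$. Consider the simple $Z$-modules $R=\E^{\n_T^+}$ and $R'=(\E')^{\n_S^-}$. If $a\in R\otimes R'$ is killed by $\h_2$ and $\psi\in(R\otimes R')^*$ is killed by $\h_1$, then $\psi(c(s)a)$ does not depend on $s$.
\end{lemma}

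\begin{proof}
We may assume that $a$ and $\psi$ are non-zero. Then $\z_J$ kills $R$ and $R'$. These spaces consist of highest, respectively lowest, vectors, so $\g_J$ kills them too. Let $\lambda,\lambda'$ be their $\fa$-weights, and take $\M=\E\otimes\E'$.

\emph{Step 1: the invariants.} An element $b\in\M^{\q'}$ is a $\g_I$-invariant of $\E^{\fr^+}\otimes(\E')^{\fr^-}$. Since $a\neq0$, the weight $\lambda+\lambda'$ vanishes on $\fa\cap\g_I$. Hence $b=\sum_{\gamma\in\N I}b_\gamma$, where $b_\gamma$ has weight $(\lambda-\gamma,\lambda'+\gamma)$. As $\n_J^-R=0$, we have $b_\gamma=0$ for $\gamma\in\N J\setminus\{0\}$.

Moreover there is such a $b$ with $b_0=a$. Indeed, write the simple $\g_I\times\e$-modules $\E^{\fr^+}$ and $(\E')^{\fr^-}$ as $\E_1\otimes\E_2$ and $\E_1'\otimes\E_2'$. Then $R=R_1\otimes\E_2$ and $R'=R_1'\otimes\E_2'$, where $R_1=\E_1^{\n_I^+}$ and $R_1'=(\E_1')^{\n_I^-}$ are simple $\z_I$-modules. By Schur's lemma, $R_1'\simeq R_1^*$ and $a=\mathrm{id}_{R_1}\otimes a'$, with $a'\in\E_2\otimes\E_2'$. By highest weight theory $\E_1'\simeq\E_1^*$, and $b=\mathrm{id}_{\E_1}\otimes a'$ is suitable.

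The same argument applies to $\M^*$. Here $R\otimes R'$ is replaced by $(nR\otimes n'R')^*$, and $a$ by $\psi\circ(n,n')^{-1}$, which is killed by $\h_2$. So any $\phi\in(\M^*)^{\q'}$ is a sum $\sum_{\delta\in\N I}\phi_\delta$, where $\phi_\delta$ is supported on the weight $(w_T\lambda+\delta,w_S\lambda'-\delta)$ and vanishes for $\delta\in\N J\setminus\{0\}$. There is such a $\phi$ with $\phi_0=\psi\circ(n,n')^{-1}$.

\emph{Step 2: the order of vanishing.} Let $\eta_1\in\mathcal S$ be the class of $X=(v_1+y,-v_1')$, and put
$$g(t)=\big(\exp(tv_1)\exp(ty),\ \exp(-tv_1')\big)=\exp\big(tX+O(t^2)\big).$$
This element shifts weights by elements of $E_T\times E_S$. We have $\lambda-w_T\lambda\in E_T$ and $\lambda'-w_S\lambda'\in E_S$. So $\phi_\delta(g(t)b_\gamma)\ne0$ forces $\gamma+\delta\in E_T\cap E_S$. By (\ref{support}) and Step 1, it forces $\gamma=\delta=0$. Thus $\phi(g(t)b)=\phi_0(g(t)b_0)$ for all $b\in\M^{\q'}$ and $\phi\in(\M^*)^{\q'}$. As in Lemma \ref{invol}(ii), we get
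$$F(g(t))=t^k\,\Phi(v_1+v_1')+O(t^{k+1}),$$
where $k$ depends only on $\lambda,\lambda'$, and $\Phi$ is a polynomial map on $W$ satisfying
$$\langle\phi,\Phi(u)b\rangle=\phi_0\big((n,n')b_0\big).$$

Suppose that $\Phi\neq0$. We also have $F(g(t))=t^dF_d(\eta_1)+O(t^{d+1})$, and $F_d|_{\mathcal S}\ne0$. Taking $\eta_1$ generic shows that $d=k$, and then $F_d(\eta)=\Phi(u)$. By Lemma \ref{covariant}, $\Phi(u)$ commutes with $(x,x)$. This is also true if $\Phi=0$.

\emph{Step 3.} For the particular $b$ and $\phi$ found in Step 1,
$$\psi(c(s)a)=\big\langle\phi,\ e^{-s(x,x)}\,\Phi(u)\,e^{s(x,x)}b\big\rangle ,$$
which is constant by Step 2.
\end{proof}

\subsection{}
\begin{proof}[Proof of Proposition \ref{key}]
We claim that every regular function $f$ on $Z\times Z$ that is left $H_1$-invariant and right $H_2$-invariant is constant along $c$. By the Peter--Weyl theorem, we may assume that $f(z)=\psi(za)$. Here $a\in(R\otimes R')^{\h_2}$ and $\psi\in((R\otimes R')^*)^{\h_1}$, for simple $Z$-modules $R,R'$ killed by $\z_J$. These modules need not be of the form required by Lemma \ref{constant}, so we twist them.

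Let $\chi$ and $\chi'$ be the traces of $\z$ on $\n_T^+/\n_J^+$ and on $\n_S^-/\n_J^-$. Both vanish on $\z_J$. Their sum is the trace on $\fr^+\oplus\fr^-$, so it vanishes on $\z_I$. Also $\chi\circ\sigma=-\chi$ and $\chi'\circ\sigma'=-\chi'$. So $(\chi,\chi')$ is the differential of a character $\omega$ of $Z\times Z$ that is trivial on $H_1$ and $H_2$.

Choose a Cartan subalgebra $\ft$ of $\z$, and a system of positive roots of $(\g,\ft)$ compatible with $\n$. The highest weight of $R$ is dominant for $\z$ and vanishes on $\ft\cap\g_J$, so it is dominant for $\fl_J$. The weight $\chi$ is zero on the simple coroots of $\fl_J$, and positive on the other simple coroots of $\fl_T$. Hence, for large $N$, the twist of $R$ by $N\chi$ is the space of $\n_T^+$-invariants of a simple $L_T$-module. The same holds for $R'$ and $N\chi'$, with $\n_S^-$ and $L_S$. Lemma \ref{constant} now applies to $f\omega^N$ and to $\omega^N$, and the claim follows.

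The groups $H_1$ and $H_2$ are complexifications of subgroups of the compact form of $Z\times Z$ with Lie algebra $(\m_0+i\fa_0)^2$. The complex orbit of a real point under a compact group is closed \cite[\S5]{Birkes}, so $H_1H_2$ is closed. Since $x$ centralizes $\z_I$, the first factor of $c(s)$ centralizes $H_1$ and the second centralizes $H_2$. So $H_1c(s)H_2$ is closed as well. Invariant functions separate closed orbits, hence $c(s)\in H_1H_2$ for all $s$. Differentiating at $s=0$ gives
$$(x-\sigma x,\ x-\sigma'x)\in\h_1+\h_2 .$$

This means that there are $x_1,x_2\in x+\z_I$ with $\sigma x_1\equiv x_2\equiv\sigma'x_1$ modulo $\z_J$. Replace $x_1,x_2$ by their components in $\e_J$. They stay in $x+\z_I$, and the congruences become equalities. Both involutions now exchange $x_1$ and $x_2$. Therefore $\frac12(x_1+x_2)$ lies in $\z_u$, and its image under $p$ is $x$.
\end{proof}

\section{The index of $\q(S,T,\fc)$}

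\subsection{}
Keep $\ft$ and the positive roots chosen above. Let $\widehat w_S$ be the longest element of the Weyl group of $(\fl_S,\ft)$. Let $\widehat E_S=\ker(\widehat w_S+1)\subset\ft^*$, the span of the cascade of $(\fl_S,\ft)$. The Tauvel--Yu--Joseph formula \cite[\S8]{Jos2} states that
$$\ind\tq=\rk\g+\dim\widehat E_S+\dim\widehat E_T-2\dim(\widehat E_S+\widehat E_T).$$
The fixed space of $\widehat w_T\widehat w_S$ is $(\widehat E_S\cap\widehat E_T)\oplus(\widehat E_S+\widehat E_T)^\perp$. So the right-hand side equals $\dim\ft^{\widehat w_T\widehat w_S}$.

\begin{proposition}\label{full}
We have $\ind\tq=\nu(\z)$.
\end{proposition}

\begin{proof}
Let $u$ be admissible and generic, and let $\sigma,\sigma'$ be as in Section 3. They are orthogonal transformations of $\z_0$, so $\sigma\sigma'$ is semisimple. After multiplication by an element of $Z$, the element $n$ preserves $\ft$ and the positive roots of $\z$. As it exchanges $\n_T^+$ and $\n_T^-$, it then acts on $\ft$ as $\widehat w_T\widehat w_\emptyset=\widehat w_\emptyset\widehat w_T$. Likewise $n'$ gives $\widehat w_\emptyset\widehat w_S$. By Lemma \ref{steinberg} and the formula above,
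$$\rk\z^{\sigma\sigma'}=\dim\ft^{\widehat w_T\widehat w_S}=\ind\tq .$$

Let $\fy$ be the subspace of $\z$ on which $\sigma=\sigma'=-1$. Then $\z^{\sigma\sigma'}=\z_u\oplus\fy$. By Lemma \ref{invol}(i), $W\simeq\z/\z^\sigma\oplus\z/\z^{\sigma'}$, and so
$$W/[\z,u]\simeq\z/(\z^\sigma+\z^{\sigma'})\simeq\fy$$
as $\z_u$-modules. The map $y\mapsto[y,u_1]$ on $\z$ has constant rank for $u_1$ near $u$, which gives $[\z_u,W]\subset[\z,u]$. Thus $[\z_u,\fy]=0$. It follows that $[\fy,\fy]$ is contained in $\z_u$ and orthogonal to it. Since $\z_u$ is real and $\theta$-stable, $\kappa$ is non-degenerate on it, so $[\fy,\fy]=0$. Hence $\rk\z^{\sigma\sigma'}=\dim\fy+\rk\z_u=\nu(\z)$.
\end{proof}

\subsection{}
We can now prove formula (\ref{formula}).

\begin{theorem}\label{main}
Let $S,T\subset\Pi$, and let $\fc$ be any complex subalgebra of $\z$ containing $\z_{S\cap T}$. For generic $u\in W=V_T^-\oplus V_S^+$,
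$$\ind\q(S,T,\fc)=\dim W-\dim\fc+\dim\fc_u+\ind\fc_u .$$
In particular, by Proposition \ref{factor}, this gives the index of every subalgebra $\q_0$ such that $\g_0=\fk_0+\q_0$.
\end{theorem}

\begin{proof}
By Proposition \ref{upper}, $\mathcal S$ and $\mathcal S_\fc$ contain regular forms of $\q'$ and $\q$ respectively. Restriction $\mathcal S_\fc\to\mathcal S$ is linear and surjective. So we can choose a real $\eta=\varphi_{u,\zeta}\in\mathcal S$ that is regular for $\q'$ and extends to a regular form $\xi$ on $\q$. We may also require that $u$ be admissible, and generic for $\z$, $\z_I$ and $\fc$.

Put $\h=p(\tq_\eta)$ and $\f=p(\z_u)$. They are complexifications of subalgebras of $\z_0$, and $\h\subset\f$ by Proposition \ref{key}. So they are reductive, and $\rk\h\le\rk\f$. As $\z_u$ is reductive, it is isomorphic to $(\z_I)_u\times\f$, and $\fc_u\simeq(\z_I)_u\times(\fc'\cap\f)$. Therefore
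\begin{equation}\label{model}
\nu(\fc)=\nu(\z_I)-\dim\fc'+\dim(\fc'\cap\f)+\ind(\fc'\cap\f),
\end{equation}
and similarly for $\z$, with $\e$ in place of $\fc'$.

Apply Lemma \ref{ideal} to $\tq=\e\oplus\q'$. With Propositions \ref{full} and \ref{upper}, it gives
\begin{align*}
\nu(\z)=\ind\tq&\le\ind\q'-\dim\e+\dim\h+\rk\h\\
&\le\nu(\z_I)-\dim\e+\dim\f+\rk\f=\nu(\z).
\end{align*}
Equality must hold throughout. So $\ind\q'=\nu(\z_I)$ and $\h=\f$, and by Lemma \ref{ideal}(ii) the cohomology class on $\h$ is trivial.

Now apply Lemma \ref{ideal} to $\q=\fc'\oplus\q'$. The projection of $\q_\eta$ is $\fc'\cap\f$. The cocycle $\overline B_\xi$ is the restriction of a coboundary on $\f$, so its corank is at least $\ind(\fc'\cap\f)$. By (\ref{model}), $\ind\q=\dim\q_\xi\ge\nu(\fc)$. Proposition \ref{upper} gives the opposite inequality.
\end{proof}

\begin{remark}
The proof uses, through Lemma \ref{invol}, that $\z$ is the Levi part of a minimal parabolic subalgebra of a real form. It does not give the index of an arbitrary ideal of a complex seaweed. For nilradicals of seaweeds of type $A$, see \cite{CM}.
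\end{remark}

\section{Additivity of the index}

\subsection{}
Let $\q_0$ be a subalgebra containing $\fb_0$. By Proposition \ref{factor}, $\q=\q(S,\Pi,\fa\oplus\m')$ for some $S$, where $\m'=\m\cap\q$. Let $u\in W$ be admissible and generic. For a reductive algebra $\fl$, put $\Delta(\fl)=\dim\fl-\rk\fl$, an even number. Set
$$\varepsilon=2\sum_\beta\Big\lfloor\frac{d_\beta-1}2\Big\rfloor-\Delta(\m')+\Delta(\m'_u),$$
where $\beta$ runs over the disjoint union of $\K(\Pi)$ and $\K(S)$.

\begin{theorem}\label{ineq}
We have $\varepsilon\ge0$, and
$$\ind\q=\rk\g-\rk\fk-\rk(\fk\cap\q)+2\dim(E_\Pi\cap E_S)+2\rk\m'_u+\varepsilon .$$
So (\ref{general}) holds, and it is an equality if and only if $E_\Pi\cap E_S=0$, $\m'_u=0$ and $\varepsilon=0$.
\end{theorem}

\begin{proof}
On each real root space, $\fa_0$ acts by scalars and $\m_0$ by skew operators. Hence $\fc_u=\fa_u\oplus\m'_u$, with $\dim\fa_u=\dim\fa-\dim(E_\Pi+E_S)$. Theorem \ref{main} gives
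$$\ind\q=\dim\fa+\sum_\beta(d_\beta-2)+2\dim(E_\Pi\cap E_S)-\dim\m'+\dim\m'_u+\rk\m'_u .$$
We have $\fk\cap\q=(\fk\cap\g_S)\times(\m'\cap\e_S)$ and $\m'=(\m\cap\g_S)\times(\m'\cap\e_S)$. So Lemma \ref{rank}, applied to $\g$ and to $\g_S$, gives
$$\rk\g-\rk\fk-\rk(\fk\cap\q)=\dim\fa-o(\Pi)-o(S)-\rk\m' .$$
The number $2\lfloor(d-1)/2\rfloor$ equals $d-2$ for $d$ even, and $d-1$ for $d$ odd. Subtracting yields the formula.

To see that $\varepsilon\ge0$, pass from $\m'_0$ to $(\m'_0)_u$ by stabilizing the components of $u$ one at a time. At the step indexed by $\beta$, the orbit lies in a sphere of dimension $d_\beta-1$, and the rank does not increase. So $\Delta$ drops by at most $d_\beta-1$. The drop is even, hence at most $2\lfloor(d_\beta-1)/2\rfloor$.
\end{proof}

For $S=\emptyset$ and $\m'=0$ we obtain the following form of Moreau's theorem.

\begin{corollary}\label{cor}
We have $\ind\fb=\dim\fa+\sum_{\beta\in\K(\Pi)}(d_\beta-2)$, and (\ref{iwasawa}) holds. The index is additive in $\g=\fk\oplus\fb$ if and only if $d_\beta\le2$ for all $\beta\in\K(\Pi)$.
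\end{corollary}

\subsection{}
We turn to arbitrary complements of $\fk_0$. Put $r=\#\K(\Pi)$.

\begin{theorem}\label{compl}
The indices of the subalgebras $\q_0$ such that $\g_0=\fk_0\oplus\q_0$ are exactly the integers
$$\ind\fb-2j,\qquad 0\le j\le\min\Big(\dim\fa-r,\ \sum_{\beta\in\K(\Pi)}\Big\lfloor\frac{d_\beta}2\Big\rfloor\Big).$$
One of these subalgebras satisfies $\ind\g=\ind\fk+\ind\q$ if and only if
$$\sum_{\beta\in\K(\Pi)}\Big\lfloor\frac{d_\beta-1}2\Big\rfloor\le\dim\fa-r .$$
\end{theorem}

\begin{proof}
In Proposition \ref{factor}, the condition $\fk_0\cap\q_0=0$ means that $S=\emptyset$ and that $\fc_0$ is the graph of a linear map $\mu:\fa_0\to\m_0$. This graph is a subalgebra if and only if $\mu$ has abelian image, and it is then abelian. For $v\in V_\Pi^-$ admissible and generic,
$$\fc_v=\{y+\mu(y):\ y\in\fa_v,\ [\mu(y),v]=0\},$$
where $\fa_v=\bigcap_\beta\ker\beta$ has dimension $\dim\fa-r$.

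The image of $\mu(\fa_0)$ in $\prod\so(\g_0^{-\beta})$ lies in a maximal abelian subalgebra. The latter has dimension $\sum\lfloor d_\beta/2\rfloor$ and zero generic stabilizer. So $\dim\fc_v=\dim\fa-r-j$, where $j$ is the dimension of the image of $\mu(\fa_v)$ in $\mathfrak{gl}(V_\Pi^-)$. Theorem \ref{main} gives $\ind\q=\ind\fb-2j$.

By Lemma \ref{invol}(iii), $\prod\so(\g_0^{-\beta})$ is a direct factor of $\m_0$. Hence every $j$ in the stated range occurs. The last assertion follows from (\ref{iwasawa}).
\end{proof}

Thus $\fb_0$ has the largest index among the complements of $\fk_0$. The hypothesis $\q_0\supset\fb_0$ in (\ref{general}) cannot be weakened to $\g_0=\fk_0+\q_0$. Indeed, $\mathfrak{su}(3)$ has a complement of index $0$ in $\mathfrak{sl}(3,\mathbb C)$, although $\rk\g-\rk\fk=2$.

\section{Explicit computations in the simple real Lie algebras}

\subsection{}
Let $\g_0$ be simple and non-compact. The multiplicities $d_\beta$, $\beta\in\K(\Pi)$, can be read from \cite[Appendix C]{Knapp}. They all equal $1$, except for the algebras in Table \ref{tab}. When they all equal $1$, every complement of $\fk_0$ has index $\rk\g-\rk\fk$. The table follows from Corollary \ref{cor} and Theorem \ref{compl}. Its last column gives the least index of a complement.

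\begin{table}[h]
\small
\begin{tabular}{|l|c|c|c|c|}
\hline
$\g_0$ & $(d_\beta)$ & $\rk\g-\rk\fk$ & $\ind\fb$ & least index\\
\hline
complex, of rank $l$ & $2$ ($r$ times) & $l$ & $l$ & $2r-l$\\
$\so(p,q)$, $p$ odd, $q\ge p+2$ & $1,\dots,1,q-p$ & $q \bmod 2$ & $q-p-1$ & $q-p-1$\\
$\mathfrak{sl}(2k,\HH)$, $k\ge1$ & $4$ ($k$ times) & $2k-1$ & $4k-1$ & $2k+1$\\
$\mathfrak{sl}(2k+1,\HH)$, $k\ge1$ & $4$ ($k$ times) & $2k$ & $4k$ & $2k$\\
$\mathfrak{sp}(p,q)$, $1\le p\le q$ & $3$ ($p$ times) & $0$ & $2p$ & $2p$\\
$EIV$ & $8$ & $2$ & $8$ & $6$\\
$FII$ & $7$ & $0$ & $6$ & $6$\\
\hline
\end{tabular}
\medskip
\caption{The simple real Lie algebras with some $d_\beta>1$.}\label{tab}
\end{table}

In particular, among the simple algebras for which the Iwasawa decomposition is not additive, the $\mathfrak{sl}(2k+1,\HH)$ are the only ones in which another complement of $\fk_0$ restores additivity.

\subsection{}
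We end with a family in which $S$ is arbitrary. Let $\g_0=\mathfrak{sl}(n,\HH)$, and let $(n_1,\dots,n_k)$ be a composition of $n$. Let $\q_0$ consist of the block upper triangular matrices in $\g_0$ whose diagonal blocks of size one are real. This is a parabolic subalgebra with its compact Levi factors removed.

Consider the meander of \cite{DK}. Its vertices are $1,\dots,n$. One family of arcs joins $i$ to $n+1-i$, and a second family joins the vertices that are symmetric within a block. Call a vertex \emph{real} if it forms a block by itself. Such a vertex lies on at most one arc. Let $C$ be the number of cycles, and $P_i$ the number of paths containing exactly $i$ real vertices, an isolated vertex counting as a path. Then
$$\ind\q_0=4C+2P_0+P_1+4P_2-1 .$$

Indeed, work in $\mathfrak{gl}(n,\HH)$, which adds $1$ to the index. Then $W$ has one summand $\HH$ for each arc. The algebra $\fc_0$ has one summand $\R$ for each real vertex and one summand $\HH$ for each other vertex, acting by left and right multiplications. So (\ref{formula}) is a sum over the components of the meander. For a cycle, the generic stabilizer is $\mathbb C$. For a path with $0$, $1$ or $2$ real vertices, it is $\HH$, $\R$ or $\R$. The corresponding values of $\dim W-\dim\fc$ are $0,-4,-1,2$, and the contributions are $4,2,1,4$.

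\end{document}
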